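# Universal generative modelling with pump-trained polariton condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A physical generative model should have fluctuations that can be trained to follow the data. We prove that a multimode exciton-polariton condensate has this property, within the stochastic Gross–Pitaevskii model with saturable gain. In a suitably designed, fixed cavity, shaping the pump makes the single-shot emission reproduce any distribution of images to any accuracy, without a digital generator or critic. The training loss is convex in the pump and its gradient is read from camera frames, so training converges globally. For a fixed number of pixels, the number of pump spots, the polariton number, the shot duration and the number of training shots are polynomial in the inverse error. For smooth targets, the error falls with dataset size at the minimax rate, which no digital model can improve. A two-pixel example shows that removing either saturation or interference destroys universality.

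## Introduction

Generative models turn noise into samples that resemble a dataset [1,2]. Their quality depends on which distributions they can represent, whether training finds a good representation, and how much data it needs. Diffusion models and generative adversarial networks (GANs) can use data almost optimally [3,4], although these guarantees assume that a non-convex training problem has been solved.

Physical samplers supply the noise and its transformation directly. Examples include thermodynamic computers [5] and photonic sources of latent variables [6]. Universality has been established for extended boson-sampling models on bit strings [7], and nearly Gaussian optical circuits have been trained numerically to match correlations of continuous data [8].

Exciton-polariton condensates combine noise with strong gain saturation [9], and their pump is easily programmed by a spatial light modulator. Pump shaping has been used to encode XY Hamiltonians [10] and to select laser modes [11]. It has also long been known that noisy laser equations can have steady states of Gibbs form [12].

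Wang et al. [13] brought condensates into generative modelling. In their experiment, an untrained room-temperature condensate supplied the input to a digital generator with about $3.5\times10^7$ weights. This improved the generation of handwritten zeros and ones relative to Gaussian input noise. Xu et al. [14] subsequently proposed a polariton Boltzmann machine with trainable waveguide couplings and simulated its recall of ten patterns. Neither work determines which distributions a condensate can learn, or guarantees that training succeeds.

Here we show that the condensate can serve as the whole generator, with the pump as its only trained element. We derive an explicit pump for a prescribed distribution, bound the relaxation time from vacuum, and prove convergence of training from finitely many shots. The learning rule is of Boltzmann-machine type [15], and the statistical analysis follows the polynomial log-density method of Barron and Sheu [16]. The new step is to realise these families through gain saturation with controlled physical resources. To our knowledge, this is the first proof of universality, global convergence and optimal sample complexity for a condensate model. The work is theoretical and reports no experiments or simulations.

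## Model

We consider conditional generation of images with $d\ge2$ pixels and unit total brightness. An image is a point of the simplex $\mathcal X=\{x\ge0:\sum_jx_j=1\}$, of dimension $m=d-1$. Bounded unnormalised images can be included by adding one pixel that holds the unused brightness. Densities and integrals on $\mathcal X$ refer to the uniform probability measure. Each class label has its own target $\mu$ and its own pump pattern in the same cavity, so we suppress the label.

The cavity supports $d$ degenerate modes with amplitudes $a\in\mathbb C^d$. They overlap at $M$ pumped spots with relative areas $A_r$, where $\sum_rA_r=1$. The field at spot $r$ is $\psi_r=\sqrt d\,v_r^\dagger a$, with $v_r$ a fixed unit vector. Projecting the stochastic Gross–Pitaevskii equation with saturable gain [9,17] onto these modes gives

$$
\mathrm da=\sum_rA_r\sqrt d\,v_r\left[\frac{(1-i\alpha)P_r}{2(1+|\psi_r|^2/n_s)}-ig|\psi_r|^2\right]\psi_r\,\mathrm d\tau-\frac\gamma2a\,\mathrm d\tau+\sqrt\gamma\,\mathrm dW. \tag{1}
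$$

Here $P_r\ge0$ is the pump, $\gamma$ is the loss rate, and $n_s$ is the saturation population, which scales with the pumped area. The real constants $\alpha$ and $g$ describe the reservoir blueshift and the polariton interaction. The noise is a circular complex Wiener process with $\mathbb E[\mathrm dW\mathrm dW^\dagger]=\mathbb 1\,\mathrm d\tau$. Any other constant noise strength can be absorbed by rescaling $a$.

A *shot* starts from the vacuum density $(2/\pi)^de^{-2|a|^2}$, holds the pump fixed for a time $\tau_*$, and records the intensities. The generated image is $x_j(a)=|a_j|^2/|a|^2$.

### Physical realisation of the polariton generator

Let $\sigma$ be the uniform probability measure on the unit sphere of $\mathbb C^d$. Let $\mathcal P_t$ be the space of real polynomials on this sphere that are homogeneous of degree $t$ in both $v$ and $\bar v$. We call the cavity *isotropic of order $t$* if

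$$
\sum_rA_rF(v_r)=\int F\,\mathrm d\sigma\qquad\text{for all }F\in\mathcal P_t. \tag{2}
$$

The spots then form a weighted projective design. Such cavities exist with $M\le d\binom{t+m}{m}^2$, and $d$ of the spots can display the output pixels directly. A possible layout is a fixed interferometer that fans the modes into pumped channels and recombines them. For $g=0$, polynomially many randomly chosen $v_r$ also suffice (Supplementary Note 1).

For $t\ge2$ and arbitrary $\alpha$ and $g$, the exact steady-state density is proportional to $e^{\Phi}$, where

$$
\Phi(a)=\sum_rA_rq_rL_r(a)-|a|^2,\qquad L_r=\log\!\left(1+\frac{|\psi_r|^2}{n_s}\right),\qquad q_r=\frac{n_sP_r}{\gamma}. \tag{3}
$$

Fix a degree $k\ge1$ and a bound $B\ge1$. Let $\mathcal F$ be the convex set of polynomials $f$ on $\mathcal X$ with degree at most $k$, zero mean and $\|f\|_\infty\le B$. We aim to produce the density $\mu_f=e^{f-\Lambda(f)}$, where $\Lambda(f)=\log\int e^f$.

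Write $f=\sum_{j=1}^kf_j$, where $f_j$ has degree at most $j$ and is orthogonal to all polynomials of degree below $j$. At a chosen saturation level $s>0$, we use the pump

$$
q_r=Q+\sum_{j=1}^k\frac{f_j(x(v_r))}{\lambda_j},\qquad
\lambda_j=\frac{(-1)^{j-1}}{\binom{j+m-1}{m}}\int_0^1\left(\frac{sX}{1+sX}\right)^{j}(1-X)^{j+m-1}\mathrm dX. \tag{4}
$$

It consists of a flat background $Q$ and a weak modulation that is linear in $f$.

### Training dynamics and parameter selection

Let $0<\eta\le1/10$ be the desired accuracy. Define $J=\binom{k+m}{m}$ and

$$
h(S)=m\int_0^1\log(1+SX)(1-X)^{m-1}\mathrm dX,\qquad \rho_S=\frac{\sqrt{1+S}-1}{\sqrt{1+S}+1}.
$$

We choose the modulation bound $K$, background $Q$, operating population $N$, number of training shots $T$ and shot duration $\tau_*$ as

$$
\begin{aligned}
K&=e\,kJ^2B\left(1+\frac{k+d}{s}\right)^k,& Q&=32\left[\frac{Kd(2+1/s)}{\eta}\right]^2\log\frac3\eta,\\
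N&=m+Qs\,h'(s),& n_s&=dN/s,\\
T&=\lceil9sQK^2/\eta^2\rceil,&\gamma\tau_*&=16e^{2B}Q\,[Q\log(4+8sQ)+\log T].
\end{aligned}\tag{5}
$$

The cavity is isotropic of an order $t>k$ satisfying

$$
\rho_{2s}^{\,t-k+1}\le\eta(1-\rho_{2s})/(8Q). \tag{6}
$$

Given $n$ independent training images, we associate with each image $x$ the field $a_j=\sqrt{Nx_j}$. The loss $\mathcal L$ is the mean negative log-likelihood of these fields in the steady state. Let $\theta$ be the coordinates of $f$ in an orthonormal basis of zero-mean polynomials. Since $\Phi$ is affine in $\theta$, the loss is exactly convex, with gradient

$$
\nabla_\theta\mathcal L=\sum_rA_r\left(\langle L_r\rangle_{\rm steady}-\langle L_r\rangle_{\rm data}\right)\nabla_\theta q_r. \tag{7}
$$

Only spot intensities need to be measured. Training starts from the flat pump, $\theta=0$. Each of the $T$ steps replaces the steady-state average in Eq. (7) by one shot, descends with step size $B^2/(K\sqrt{3sQT})$, and projects onto $\mathcal F$. The final pump corresponds to the average $\hat f$ of the iterates. These updates are computed digitally, while generation needs only the stored pump and the normalised camera image.

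## RESULTS

We write $W_1$ for the Euclidean Wasserstein distance, TV for total variation and KL for relative entropy. By *physical resources* we mean $M$, $n_s$, the mean polariton number, $\max_rP_r/\gamma$, $\gamma\tau_*$ and $T$. Let $\hat\mu$ be the distribution of the image produced by one shot after training. The three theorems hold for all $\alpha$ and $g$.

**Theorem 1 (universal and rate-optimal generation).** *Fix $d\ge2$.*

*(a) For every $0<\varepsilon<1/2$ there is one cavity with the following property. For every probability distribution $\mu$ on $\mathcal X$, training on $n$ samples, smoothed as in Supplementary Note 5, gives*
$$\mathbb E\,W_1(\mu,\hat\mu)\le\varepsilon.$$
*The sample size and all physical resources are polynomial in $1/\varepsilon$, uniformly in $\mu$.*

*(b) Fix $\beta,H>0$. Consider the densities $\mu$ whose logarithm, as a function of $(x_1,\dots,x_m)$, extends to $[0,1]^m$ with Hölder $C^\beta$ norm at most $H$. For every $n$ there is one cavity, with physical resources polynomial in $n$, for which every such target satisfies*
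$$\mathbb E\,\mathrm{TV}(\mu,\hat\mu)\le C\,n^{-\beta/(2\beta+m)}.$$
*Every learning method has expected error at least $c\,n^{-\beta/(2\beta+m)}$ on some target in this class. The constants $c,C>0$ depend only on $d,\beta,H$.*

Part (a) includes targets with separated modes and targets supported on lower-dimensional sets. The lower bound in (b) is classical, and our contribution is that a condensate attains it. Both parts follow from two quantitative statements, which use the parameters (5) and (6). Denote the steady-state image density under the pump (4) by $\nu_f$.

**Theorem 2 (pump programming).** *For every $f\in\mathcal F$, the pump satisfies $0<P_r\le\gamma(1+s)(1+K/Q)$, the mean population never exceeds $2Q$, and*
$$\|\log\nu_f-\log\mu_f\|_\infty\le3\eta.$$
*At time $\tau_*$, the field distribution is within $1/T\le\eta^2$ of the steady state in total variation.*

**Theorem 3 (training).** *For every bounded target density $\mu$,*
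$$
\mathbb E\,\mathrm{KL}(\mu\|\nu_{\hat f})\le\min_{f\in\mathcal F}\mathrm{KL}(\mu\|\mu_f)+\frac{2e^{2B}\|\mu\|_\infty J}{n}+17\eta. \tag{8}
$$
*The expectation covers both the dataset and the training shots.*

These bounds also control the failure modes examined in Ref. [13]. Throughout training, $\nu_f\ge e^{-2B-3\eta}$, so no region of image space is dropped. If the final TV error is $\epsilon$, any classifier's label-preservation accuracy is within $\epsilon$ of its value on real data. The mean of any pair statistic with values in $[-1,1]$, including structural similarity, is within $4\epsilon$ of its value on real data.

The exponents in Theorem 1 grow with $d$. At fixed interaction degree $k$, however, Theorems 2 and 3 can be realised close to threshold with $M=O(d^{6k+5})$ spots. The other physical resources are then polynomial in $d$, $B$ and $1/\eta$, apart from the factor $e^{2B}$ in the shot duration (Supplementary Note 5).

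**Table I.** Comparison of polariton generative architectures.

| | Polariton GAN [13] | Waveguide network [14] | This work |
|---|---|---|---|
| Trained element | Digital generator and critic | Optical couplings | Pump |
| Digital network used for output | Yes | No | No |
| Targets treated | Two digit classes | Ten stored patterns | All distributions on $\mathcal X$ |
| Global convergence | Not established | Not established | Proved |
| Sample complexity | Not established | Not established | Minimax for smooth targets |
| Evidence | Experiment | Simulation | Proof for Eq. (1) |

## DISCUSSION

The expressive power comes from spatial hole burning. In Eq. (3), each spot acts as a neuron with fixed input weights $v_r$, a logarithmic activation, and an output weight set by the pump. Similar features, with the opposite sign, occur in products of Student-$t$ experts [18]. The flat pump pins the total population but leaves its distribution among modes free to diffuse. The modulation biases this diffusion. Because no $\lambda_j$ vanishes, the pump controls interactions of every order. A cubic truncation of the gain would leave only a quartic $\Phi$.

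Could a simpler optical system do the same without a digital generator? We consider two controls. The *linear* control has no saturation and operates below threshold, so its field is a centred circular Gaussian. In the *incoherent* control, $|\psi_r|^2$ in Eq. (3) is replaced by its average over mode phases, as in multimode rate equations.

**Proposition 4.** *Let $d=2$, and let $\mu$ be a density with half its mass on $x_1\le1/4$ and half on $x_1\ge3/4$. For any spots and any admissible pump, the steady-state TV error is at least $1/6$ for the linear control and at least $1/4$ for the incoherent control. For the condensate it can be made arbitrarily small.*

The results have three main limitations. First, Eq. (1) assumes degenerate modes, a sustained pump, a fast reservoir and additive noise, and we assume ideal pump control and detection. It does not describe the pulsed planar sample of Ref. [13], and we make no claim about the scores measured there. Second, the sufficient parameters (5) are not optimised and are impractically large for realistic image sizes. Third, Eq. (1) can be simulated classically, so the theorems imply no complexity-theoretic speed-up.

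## CONCLUSION

We have proved that, in the saturable-gain model, a polariton condensate is a universal conditional generator that can be trained through its pump alone. Training uses intensity measurements, converges globally, and achieves the optimal statistical rate for smooth targets. This extends the role of condensation from supplying noise to a digital network to generating the learned distribution itself. The two-pixel target of Proposition 4 offers a first experimental test.

## Data and code availability

No data or code were produced.

## References

[1] I. Goodfellow et al., Adv. Neural Inf. Process. Syst. **27** (2014).

[2] J. Ho, A. Jain and P. Abbeel, Adv. Neural Inf. Process. Syst. **33**, 6840 (2020).

[3] K. Oko, S. Akiyama and T. Suzuki, arXiv:2303.01861.

[4] A. Stéphanovitch, E. Aamari and C. Levrard, arXiv:2311.18613.

[5] S. Whitelam, Phys. Rev. Lett. **136**, 037101 (2026).

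[6] O. Bacarreza et al., arXiv:2508.19857.

[7] A. Kurkin et al., arXiv:2603.11014.

[8] D. C. Le and O. Kyriienko, arXiv:2611.05354.

[9] M. Wouters and I. Carusotto, Phys. Rev. Lett. **99**, 140402 (2007).

[10] N. G. Berloff et al., Nat. Mater. **16**, 1120 (2017).

[11] N. Bachelard, J. Andreasen, S. Gigan and P. Sebbah, Phys. Rev. Lett. **109**, 033903 (2012).

[12] R. Graham and H. Haken, Z. Phys. **243**, 289 (1971); A. Gordon and B. Fischer, Phys. Rev. Lett. **89**, 103901 (2002).

[13] Y. Wang, M. Muszynski, A. Dash, R. Kaurav, V. M. Menon and O. Kyriienko, *Generative modelling powered by room-temperature polariton condensates*, arXiv:2606.15344.

[14] H. Xu et al., *Neural networks with exciton-polariton waveguides*, arXiv:2611.05846.

[15] D. H. Ackley, G. E. Hinton and T. J. Sejnowski, Cogn. Sci. **9**, 147 (1985).

[16] A. R. Barron and C.-H. Sheu, Ann. Statist. **19**, 1347 (1991).

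[17] A. Chiocchetta and I. Carusotto, EPL **102**, 67007 (2013); V. N. Gladilin and M. Wouters, arXiv:1909.12627.

[18] M. Welling, G. E. Hinton and S. Osindero, Adv. Neural Inf. Process. Syst. **15** (2002).

[19] D. Haussler and E. Welzl, Discrete Comput. Geom. **2**, 127 (1987).

[20] G. B. Folland, Proc. Amer. Math. Soc. **47**, 401 (1975).

[21] M.-F. Chen and F.-Y. Wang, Trans. Amer. Math. Soc. **349**, 1239 (1997).

[22] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).

[23] A. Nemirovski, A. Juditsky, G. Lan and A. Shapiro, SIAM J. Optim. **19**, 1574 (2009).

[24] M.-M. Derriennic, J. Approx. Theory **45**, 155 (1985).

[25] T. Bagby, L. Bos and N. Levenberg, Constr. Approx. **18**, 569 (2002).

[26] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009).

[27] K. Ball, Studia Math. **88**, 69 (1988); S. Brazitikos et al., *Geometry of Isotropic Convex Bodies* (AMS, 2014), Sec. 2.5.

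# Supplementary Information

## Supplementary Note 1 Cavity and steady state

**Existence of the cavity.** The spaces $\mathcal P_t$ are nested, contain the constants, and have dimension $D_t=\binom{t+m}{m}^2$. Integration against $\sigma$ lies in the convex hull of the point evaluations on $\mathcal P_t$. Carathéodory's theorem therefore gives Eq. (2) with at most $D_t$ spots. Unitary rotations and mixtures preserve Eq. (2). Mixing $d$ rotated copies includes every coordinate vector among the $v_r$, and those spots display the pixels.

By unitary invariance, the reproducing kernel of $\mathcal P_t$ has constant diagonal $D_t$. Hence

$$
\|F\|_\infty\le\sqrt{D_t}\,\|F\|_2\qquad(F\in\mathcal P_t). \tag{S1}
$$

**Random cavities.** For $g=0$, Eq. (1) depends on the areas only through $A_rP_r$. Any non-negative weights satisfying Eq. (2) can then be absorbed into the pump. If no such weights exist, a separating hyperplane gives a zero-mean $F\in\mathcal P_t$ that is positive at every $v_r$. Equation (S1) implies

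$$\|F\|_\infty\le D_t\|F\|_1\le2D_t\|F\|_\infty\,\sigma(F<0).$$

The sets $\{F<0\}$ thus have measure at least $1/(2D_t)$, and their VC dimension is at most $D_t$. By the $\varepsilon$-net theorem [19], $O(D_t^2\log D_t+D_t\log(1/p))$ independent uniform vectors meet all these sets with probability at least $1-p$. On that event the weights exist.

**Steady state.** For a unit vector $\omega$ and $v\sim\sigma$, the overlap $X=|v^\dagger\omega|^2$ has density $m(1-X)^{m-1}$. Its first two moments are $1/d$ and $2/[d(d+1)]$. For $t\ge2$ this gives $\sum_rA_r|\psi_r|^4=2d|a|^4/(d+1)$, so the drift in Eq. (1) is

$$
\frac\gamma2(1-i\alpha)\frac{\partial\Phi}{\partial\bar a}-i\left(\frac{\alpha\gamma}2+\frac{2gd}{d+1}|a|^2\right)a.
$$

The last term rotates the global phase. We remove it by passing to a rotating frame, in which the noise is still a Wiener process. The field distributions at each time agree in the two frames, since both are invariant under global phase shifts.

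The remaining drift is smooth and globally Lipschitz. In real coordinates the generator is

$$
\frac\gamma4(\Delta+\nabla\Phi\cdot\nabla)-\frac{\alpha\gamma}4(i\nabla\Phi)\cdot\nabla. \tag{S2}
$$

The vector field $i\nabla\Phi$ is divergence-free and orthogonal to $\nabla\Phi$. Both terms therefore preserve $e^\Phi$, proving Eq. (3).

## Supplementary Note 2 From the pump to the image distribution

**Inverting the saturation kernel.** Define

$$(\mathcal T_Su)(\omega)=\int u(v)\log(1+S|v^\dagger\omega|^2)\,\mathrm d\sigma(v).$$

Let $\mathcal H_j=\mathcal P_j\ominus\mathcal P_{j-1}$. The Funk–Hecke formula for complex spherical harmonics [20] states that a kernel $F(|v^\dagger\omega|^2)$ acts on $\mathcal H_j$ as multiplication by $\mathbb E[F(X)R_j(X)]$. Here $R_j$ is the Jacobi polynomial given by

$$
m(1-X)^{m-1}R_j(X)=\frac{(-1)^jm!}{(j+m-1)!}\frac{\mathrm d^j}{\mathrm dX^j}\left[X^j(1-X)^{j+m-1}\right].
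$$

The $j$th derivative of $\log(1+sX)$ is $(-1)^{j-1}(j-1)!\,s^j/(1+sX)^j$. Integrating by parts $j$ times shows that the eigenvalue of $\mathcal T_s$ is the $\lambda_j$ of Eq. (4).

Restrict the integral in Eq. (4) to $X\ge1/(k+d)$. For $1\le j\le k$ we have $(1-\frac1{k+d})^{j+m}\ge1/e$ and $(j+m)\binom{j+m-1}{m}\le kJ$. Thus

$$
|\lambda_j|^{-1}\le e\,kJ\left(1+\frac{k+d}s\right)^k.
$$

The function $f_j(x(v))$ belongs to $\mathcal P_j$. It is orthogonal to $\mathcal P_{j-1}$, because averaging an element of that space over mode phases gives a polynomial in $x$ of degree below $j$. It therefore belongs to $\mathcal H_j$. By Eq. (S1), the modulation $u=\sum_jf_j(x(\cdot))/\lambda_j$ satisfies

$$
\mathcal T_su=f\circ x,\qquad\int u\,\mathrm d\sigma=0,\qquad\|u\|_\infty\le\frac KB\|f\|_2\le K. \tag{S3}
$$

Since $Q\ge2K$, the function $Q+u$ is positive. Equation (2) gives $\sum_rA_rq_r=Q$. Also $n_s\ge dQh'(s)\ge Q/(1+s)$, which proves the pump bound in Theorem 2.

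**Finitely many spots.** With $X=(1+\cos\vartheta)/2$ we have $1+SX=|1+\rho_Se^{i\vartheta}|^2/(1-\rho_S)^2$. Hence

$$
\log(1+SX)=-2\log(1-\rho_S)-2\sum_{j\ge1}\frac{(-\rho_S)^j}{j}\cos j\vartheta. \tag{S4}
$$

Truncation at order $l$ gives a polynomial of degree $l$ in $X$, with uniform error at most $2\rho_S^{l+1}/(1-\rho_S)$. For $l=t-k$, its product with $Q+u$ lies in $\mathcal P_t$ and is integrated exactly by Eq. (2). The weighted sum and the weighted integral both have total mass $Q$. Condition (6) therefore gives, for $S\le2s$,

$$
\left|\sum_rA_rq_r\log(1+S|v_r^\dagger\omega|^2)-Qh(S)-\mathcal T_Su(\omega)\right|\le\frac\eta2. \tag{S5}
$$

**Population fluctuations.** Set $\kappa=N/s$, $S=|a|^2/\kappa$ and $\omega=a/|a|$. Then $|\psi_r|^2/n_s=S|v_r^\dagger\omega|^2$. The steady-state density relative to $\mathrm dS\,\mathrm d\sigma$ is proportional to $e^\Psi$, where $\Psi=m\log S+\Phi$ is concave in $S$. We compare it with

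$$\Psi_0(S)=m\log S+Qh(S)-\kappa S$$

on the shell $I=[s(1-\delta),s(1+\delta)]$, where $\delta=\eta/(4K)$. On this shell, $|\mathcal T_Su-\mathcal T_su|\le K|\log(S/s)|\le\eta/2$. Equations (S3) and (S5) yield

$$
|\Psi(S,\omega)-\Psi_0(S)-f(x(\omega))|\le\eta\qquad(S\in I). \tag{S6}
$$

The choice of $N$ makes $\Psi_0'(s)=0$. On $I$,

$$
-\Psi_0''\ge\frac{Q\,\mathbb EX^2}{(1+2s)^2}\ge\frac{Q}{d^2(1+2s)^2}=\frac{2\log(3/\eta)}{(s\delta)^2}. \tag{S7}
$$

Consequently $\Psi$ falls by at least $\log(3/\eta)-2\eta\ge\log(2/\eta)$ between $s$ and either endpoint. A concave function lies above its chord between these two points and below the chord's extension beyond the endpoint. Integrating the exponential of that line on each side gives

$$
\Pr(S\notin I\mid\omega)\le\eta/2. \tag{S8}
$$

Let $Z(\omega)=\int_0^\infty e^\Psi\mathrm dS$ and $Z_0=\int_Ie^{\Psi_0}\mathrm dS$. The latter does not depend on $f$. Equations (S6) and (S8) give

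$$
-\eta\le\log Z(\omega)-\log Z_0-f(x(\omega))\le2\eta. \tag{S9}
$$

Under $\sigma$, the image $x(\omega)$ is uniform on $\mathcal X$. Normalising $Z$ and averaging over mode phases proves $|\log\nu_f-\log\mu_f|\le3\eta$.

## Supplementary Note 3 Relaxation from vacuum

Write $y=|a|^2$ and, at fixed $\omega$, $\Phi=G(y)-y$. Positivity of the pump and $\sum_rA_rq_r=Q$ imply

$$yG'\le Q,\qquad(yG')'\le Q/(4y),\qquad G''\le0.$$

The last term of Eq. (S2) conserves $y$, since $\Phi$ is invariant under global phase shifts. Thus $\frac{\mathrm d}{\mathrm d\tau}\mathbb Ey=\gamma\,\mathbb E(d+yG'-y)$. Using $d\le Q$ and $\kappa\ge1/s$, we obtain

$$
\mathbb Ey\le2Q,\qquad\mathbb ES\le2sQ, \tag{S10}
$$

both during a shot and in the steady state. We next prove a Poincaré inequality for the steady state.

**Radial motion.** We use the one-dimensional method of Ref. [21]. Given $\omega$, the population has density $w(y)\propto y^me^{G(y)-y}$. Define $V=-[(y+Q^2)w]'/w$. Then $\int Vw=0$, $\int_z^\infty Vw=(z+Q^2)w(z)$, and

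$$
V'=1-(yG')'-Q^2G''+\frac{mQ^2}{y^2}\ge\frac12\left(1+\frac{Q^2}{y^2}\right).
$$

In particular, $(y+Q^2)/V'\le(2+Q)y\le2Qy$. For smooth $F$ and $y_1<y_2$, Cauchy–Schwarz gives

$$[F(y_2)-F(y_1)]^2\le[V(y_2)-V(y_1)]\int_{y_1}^{y_2}\frac{F'^2}{V'}.$$

Integrate against $w(y_1)w(y_2)$ over $y_1<y_2$ and exchange the integrals. This gives $\operatorname{Var}_wF\le\int F'^2(y+Q^2)w/V'$. Since $|\nabla F|^2=4y(\partial_yF)^2+|\nabla_\omega F|^2/y$,

$$
\operatorname{Var}(F\mid\omega)\le\frac Q2\,\mathbb E(|\nabla F|^2\mid\omega). \tag{S11}
$$

**Motion within the shell.** We use four standard facts [22]:

- A density $e^{-U}$ on an interval with $U''\ge c>0$ has Poincaré constant at most $1/c$.
- The unit sphere in $\mathbb C^d$ has Poincaré constant $1/(2d-1)$.
- Under a product measure, the variance is at most the sum of the mean variances in the separate factors.
- Perturbing a log-density by a function of oscillation $b$ multiplies the constant by at most $e^b$.

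By Eq. (S7), the product measure proportional to $e^{\Psi_0}1_I\,\mathrm dS\,\mathrm d\sigma$ satisfies

$$
\operatorname{Var}F\le\mathbb E\left[(\delta N)^2(\partial_yF)^2+\tfrac13|\nabla_\omega F|^2\right]\le Q\,\mathbb E|\nabla F|^2.
$$

Here we used $N/2\le y\le3N/2$ and $N\le2Q$. By Eq. (S6), the steady state conditioned on $S\in I$ has Poincaré constant at most $e^{2B+2\eta}Q$.

**Combining the bounds.** Let $c$ be the mean of $F$ under this conditioned measure, and let $\bar F=\mathbb E(F\mid\omega)$. Equation (S8) implies

$$\tfrac23(\bar F-c)^2\le\mathbb E[(\bar F-c)^21_I\mid\omega]\le2\operatorname{Var}(F\mid\omega)+2\,\mathbb E[(F-c)^21_I\mid\omega].$$

Hence $\mathbb E[(F-c)^2\mid\omega]\le4\operatorname{Var}(F\mid\omega)+3\,\mathbb E[(F-c)^21_I\mid\omega]$. Averaging over $\omega$ gives

$$
\operatorname{Var}F\le(2+3e^{2B+2\eta})Q\,\mathbb E|\nabla F|^2\le4e^{2B}Q\,\mathbb E|\nabla F|^2. \tag{S12}
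$$

Let $F_\tau$ be the field density at time $\tau$ divided by the steady-state density. The last term of Eq. (S2) is antisymmetric in the steady-state inner product, so $\frac{\mathrm d}{\mathrm d\tau}\operatorname{Var}F_\tau=-\frac\gamma2\mathbb E|\nabla F_\tau|^2$. Equation (S12) then bounds the TV distance by

$$\|F_0\|_\infty^{1/2}\exp[-\gamma\tau/(16e^{2B}Q)].$$

Finally,

$$e^{-y}\le e^\Phi\le(1+sy)^Qe^{-y}\le(1+2sQ)^Qe^{-y/2}.$$

For the vacuum this gives $\|F_0\|_\infty\le4^d(1+2sQ)^Q\le(4+8sQ)^Q$. The distance at $\tau_*$ is therefore at most $1/T$. Since $sQ\ge1$ and $K\ge1$, we have $1/T\le\eta^2$. This completes the proof of Theorem 2. ∎

## Supplementary Note 4 Training procedure

**Optimisation error.** Equation (S3) gives $|\nabla_\theta q_r|\le K/B$. Also $0\le L_r\le\log(1+S)\le\sqrt S$, and the data fields have $S=s$. By Eq. (S10), the one-shot gradient $\hat g$ has conditional second moment at most $3sQK^2/B^2$.

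Couple the shot to a steady-state sample, with saturation $S'$, so that they differ with probability at most $1/T$. Their values of $L_r$ differ by at most $\sqrt{S+S'}$. By Cauchy–Schwarz, the bias of $\hat g$ has norm at most $(2K/B)\sqrt{sQ/T}$.

We apply the usual stochastic-gradient argument [23]. For step size $\varsigma$ and a minimiser $\theta^*$ of $\mathcal L$ on $\mathcal F$,

$$|\theta_{i+1}-\theta^*|^2\le|\theta_i-\theta^*|^2-2\varsigma\,\hat g_i\cdot(\theta_i-\theta^*)+\varsigma^2|\hat g_i|^2.$$

Sum over $i=1,\dots,T$, take expectations, and use convexity together with $\theta_1=0$ and $|\theta|\le B$. This yields

$$
\mathbb E[\mathcal L(\hat f)-\min_{\mathcal F}\mathcal L]\le\frac{B^2}{2\varsigma T}+\frac{3\varsigma sQK^2}{2B^2}+4K\sqrt{\frac{sQ}T}\le6K\sqrt{\frac{sQ}T}\le2\eta.
$$

Define $R(f)=\Lambda(f)-\mathbb E_\mu f$, and let $\hat R$ be its empirical version. By Eqs. (S6) and (S9), $\mathcal L-\hat R$ has oscillation at most $5\eta$ on $\mathcal F$. Thus $\epsilon_{\rm opt}=\hat R(\hat f)-\min_{\mathcal F}\hat R$ has mean at most $7\eta$.

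**Statistical error.** The second derivative of $R$ in a zero-mean direction $\phi$ is $\operatorname{Var}_{\mu_f}\phi\ge e^{-2B}\|\phi\|_2^2$. If $f^*$ minimises $R$ on $\mathcal F$, then

$$\mathcal E:=R(\hat f)-R(f^*)\ge\tfrac12e^{-2B}\|\hat f-f^*\|_2^2.$$

Let $\zeta$ be the Euclidean norm of the difference between the empirical and true means of the orthonormal basis. Independence gives $\mathbb E\zeta^2\le J\|\mu\|_\infty/n$. Moreover,

$$\mathcal E\le\epsilon_{\rm opt}+\zeta\|\hat f-f^*\|_2\le\epsilon_{\rm opt}+\mathcal E/2+e^{2B}\zeta^2.$$

Hence $\mathbb E\mathcal E\le14\eta+2e^{2B}J\|\mu\|_\infty/n$. The function $R(f)$ differs from $\mathrm{KL}(\mu\|\mu_f)$ by a constant, and replacing $\mu_{\hat f}$ by $\nu_{\hat f}$ costs at most $3\eta$. This proves Theorem 3. ∎

## Supplementary Note 5 Universality and optimal rate

In both parts of Theorem 1 we take $s=k(k+d)$. Then $K\le e^2kJ^2B$, and Eq. (6) holds with $t=k+O(\sqrt s\log(sQ/\eta))$. For fixed $d$, all physical resources are polynomial in $k$, $e^B$ and $1/\eta$.

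Suppose that $\phi=f-\log\mu$ is uniformly within $\epsilon$ of a constant. Hoeffding's lemma gives

$$
\mathrm{KL}(\mu\|\mu_f)=\log\mathbb E_\mu e^\phi-\mathbb E_\mu\phi\le\epsilon^2/2. \tag{S13}
$$

**Arbitrary targets.** Take $\varepsilon\le1/10$ and $l=\lceil\varepsilon^{-2}\rceil$. We smooth each training image independently with the Bernstein–Durrmeyer kernel [24]. Given $x$, draw $c\sim\mathrm{Multinomial}(l,x)$ and then $x'\sim\mathrm{Dirichlet}(c_1+1,\dots,c_d+1)$. With probability $\varepsilon$, replace $x'$ by a uniform image. Call the resulting distribution $\mu'$.

The covariance matrices of $c/l$ and of the Dirichlet draw each have trace at most $1/l$. The Dirichlet mean is within $2d/l$ of $c/l$. Therefore

$$W_1(\mu,\mu')\le2/\sqrt l+2d/l+\sqrt2\,\varepsilon.$$

Each Dirichlet density equals $D=\binom{l+m}{m}$ times a multinomial probability. Thus $\mu'=\varepsilon+(1-\varepsilon)D\,b(x)$, where $b$ is a polynomial of degree at most $l$ with values in $[0,1]$.

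Apply Eq. (S4) with $X=b(x)$ and $S=(1-\varepsilon)D/\varepsilon$. It approximates $\log\mu'$ to within $\varepsilon$ by a polynomial of degree

$$k=O\big(l\sqrt{D/\varepsilon}\,\log(D/\varepsilon)\big).$$

After its mean is subtracted, this polynomial is bounded by $B=1+\log(D/\varepsilon)$. Neither $k$ nor $B$ depends on $\mu$, and both $k$ and $e^B$ are polynomial in $1/\varepsilon$.

Choose $\eta=\varepsilon^2$ and $n=\lceil e^{2B}DJ/\varepsilon^2\rceil$. Since $\|\mu'\|_\infty\le D$, Eqs. (8) and (S13) give $\mathbb E\,\mathrm{KL}(\mu'\|\nu_{\hat f})\le20\varepsilon^2$. Pinsker's inequality and Theorem 2 yield $\mathbb E\,\mathrm{TV}(\mu',\hat\mu)\le\sqrt{10}\,\varepsilon+\varepsilon^2$. On the simplex $W_1\le\sqrt2\,\mathrm{TV}$, so rescaling $\varepsilon$ proves part (a).

**Smooth targets.** The multivariate Jackson theorem [25] approximates a function of $C^\beta$ norm at most $H$ by a degree-$k$ polynomial, with uniform error at most $C_{d,\beta}Hk^{-\beta}$. After centring, these polynomials belong to $\mathcal F$ for a constant $B$. With $\eta=1/(10n)$ and $J\le(k+1)^m$, Eqs. (8) and (S13) give

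$$\mathbb E\,\mathrm{KL}(\mu\|\nu_{\hat f})\le C(k^{-2\beta}+k^m/n).$$

Take $k=\lceil n^{1/(2\beta+m)}\rceil$. Pinsker's inequality and Theorem 2 give the upper bound in (b).

For the lower bound we recall the standard construction [26]. Place of order $b^{-m}$ disjoint cubes of side $b\asymp n^{-1/(2\beta+m)}$ in the simplex. In each cube, perturb the uniform density by a smooth zero-mean bump of height $c_0b^\beta$ and either sign. For small $c_0$, all these densities belong to the class. Flipping one sign changes the density by order $b^{\beta+m}$ in $L^1$, while the KL divergence between the two $n$-sample laws is $O(c_0^2nb^{2\beta+m})=O(c_0^2)$. Assouad's lemma gives a worst-case expected TV error of order at least $b^\beta$. This proves Theorem 1. ∎

**Many pixels at fixed degree.** Let $Q_1$ be the value of $Q$ at $s=1$. For fixed $k$ it is polynomial in $d$, $B$ and $1/\eta$. For $s\le1$, Eq. (5) gives $Q\le Q_1s^{-2k-2}$, and $\rho_{2s}\le s/2$. Choosing $s=\eta/(16Q_1)$ gives

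$$\rho_{2s}^{2k+3}\le s^{2k+3}\le\eta/(16Q).$$

Thus Eq. (6) holds with $t=3k+2$, and $M\le dD_t=O(d^{6k+5})$. The other resource bounds follow from Eq. (5).

## Supplementary Note 6 Role of nonlinearity and coherence

Let $p_-$, $p_0$ and $p_+$ be the model probabilities of $x_1\le1/4$, $1/4<x_1<3/4$ and $x_1\ge3/4$. The TV error is at least $\max(p_0,\tfrac12-p_-,\tfrac12-p_+)$. In particular, it is at least $1/4$ whenever $p_0\ge\min(p_-,p_+)$.

**Incoherent control.** The phase-averaged intensity is linear in the populations $y_j=|a_j|^2$. Their density $w(y_1,y_2)\propto e^\Phi$ is therefore log-concave, and it is positive at the origin. Ball's theorem [27] states that for such a density the function $z\mapsto(\int_0^\infty w(rz)\,r\,\mathrm dr)^{-1/2}$ is convex. At $z=(x_1,1-x_1)$ the integral is the density of $x_1$, which is consequently unimodal. If its mode is at most $1/2$, the interval $[1/2,3/4]$ has at least the mass of $[3/4,1]$. The other case is symmetric. Hence $p_0\ge\min(p_-,p_+)$.

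**Linear control.** For a non-degenerate centred circular Gaussian, $z=a_2/a_1$ has density $b^2/[\pi(b^2+|z-c|^2)^2]$ for some $b>0$ and $c\in\mathbb C$. This density decreases with distance from $c$, and $\Pr(|z-c|\ge R)=b^2/(b^2+R^2)$. The probabilities $p_+$ and $p_-$ correspond to $|z|\le1/\sqrt3$ and $|z|\ge\sqrt3$.

If $|c|\ge1/\sqrt3$, consider the open disc of radius $1/\sqrt3$ centred at $2c/(\sqrt3|c|)$. It lies in the middle annulus, and its centre is at least as close to $c$ as the origin is. Thus $p_0\ge p_+$. If $|c|<1/\sqrt3$, then

$$p_-\le\frac{b^2}{b^2+4/3},\qquad p_+\le\frac{1/3}{b^2+1/3}.$$

The first bound is at most $1/3$ when $b^2\le2/3$, and the second is at most $1/3$ otherwise. The error is therefore at least $1/6$.

**Condensate.** Every density can be approximated in $L^1$ by positive continuous densities, whose logarithms can be approximated uniformly by polynomials. Theorem 2 then makes the TV error arbitrarily small. This proves Proposition 4. ∎
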